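\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath,enumitem}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}

\title[Spanning trees in randomly perturbed graphs: a short proof]{A short proof of the Joos--Kim theorem on spanning trees in randomly perturbed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Joos and Kim found, up to a constant factor, how many random edges have to be added to an $n$-vertex graph of minimum degree $\alpha n$ so that it is likely to contain a given spanning tree of maximum degree $\Delta$, where $\Delta$ ranges from any fixed power of $n$ to $cn/\log n$. Their proof is a long application of the regularity method. We give a short elementary proof of their embedding theorem in its whole range. The embedding is greedy, the only external tool is Chernoff's inequality, and the constant we obtain is polynomial in $1/\alpha$.
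\end{abstract}

\maketitle

\section{Introduction}

A large minimum degree forces a graph to contain a wide variety of spanning trees. Koml\'os, S\'ark\"ozy and Szemer\'edi showed that an $n$-vertex graph of minimum degree $(1/2+o(1))n$ contains all $n$-vertex trees of bounded degree~\cite{KSS95}, and later that minimum degree $(1/2+\epsilon)n$ suffices for all trees of maximum degree at most $c(\epsilon)n/\log n$~\cite{KSS01}. A proof of the second result without the regularity lemma is due to Kathapurkar and Montgomery~\cite{KM22}. For spanning trees in the binomial random graph $\bG(n,p)$, see Krivelevich~\cite{Kri10} and Montgomery~\cite{Mon19}.

The randomly perturbed model of Bohman, Frieze and Martin~\cite{BFM03} lies between these two settings. One takes a graph $G$ of minimum degree $\alpha n$, where $\alpha>0$ may be small, and adds the edges of $\bG(n,p)$. Krivelevich, Kwan and Sudakov~\cite{KKS17} proved that a given spanning tree of bounded degree then appears already for some $p=O(1/n)$. B\"ottcher, Montgomery, Parczyk and Person~\cite{BMPP20} gave a short proof of this by switching vertices, and together with Han and Kohayakawa~\cite{BHKMPP19} they found all such trees simultaneously. For trees of large degree the answer is more intricate.

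\begin{theorem}[Joos and Kim~\cite{JK20}]\label{thm:main}
Given $k\in\mathbb N$ and $\alpha>0$, there is a constant $M$ with the following property. Let $G$ be a graph and $T$ a tree, both on $n$ vertices, such that $\delta(G)\ge\alpha n$ and
\[
n^{1/(k+1)}\le\Delta(T)<\min\Big\{n^{1/k},\frac{n}{M\log n}\Big\}.
\]
Put $p:=\max\{n^{-k/(k+1)},\Delta(T)^{k+1}n^{-2}\}$ and let $R\in\bG(n,Mp)$ have vertex set $V(G)$. Then $G\cup R$ contains a copy of $T$ with probability $1-o(1)$.
\end{theorem}

Joos and Kim also show that the order of $p$ cannot be lowered when $\alpha\le1/2$. Their proof of Theorem~\ref{thm:main} is, to our knowledge, the only one so far. It partitions $G$ into super-regular pairs, distributes $T$ over these pairs by a vector balancing argument, and then preserves several quasirandomness conditions through $k+1$ rounds of embedding. Trees with few leaves are treated using a version of the Johansson--Kahn--Vu theorem.

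We give a proof that needs none of these steps.
\begin{itemize}
\item Apart from Chernoff's inequality, it is self-contained. The only information about $G$ that it uses comes from the minimum degree and one double count.
\item After a small initial subtree, the rest of $T$ is embedded in a single greedy pass, during which no quasirandomness has to be maintained.
\item The constants are explicit, and $M$ is polynomial in $k$ and $1/\alpha$.
\end{itemize}

Several ideas come from earlier work. From~\cite{JK20} we keep the division of $E(T)$ into a forest of small degree, meant for $R$, and a forest of height at most $k$, meant for $G$. The preference for children that carry many leaves, the use of these children to deal with a few exceptional vertices of $G$, and the correction of errors by attaching a few leaves per parent through $R$ also appear there. Switching vertices is the method of~\cite{BHKMPP19,BMPP20}, and Section~\ref{sec:few} adapts the argument of~\cite{BHKMPP19}. The dichotomy between leaves and bare paths is from~\cite{Kri10}, and Lemma~\ref{lem:dom} uses the standard method of exponential weights (see~\cite{AHK12}). The main new ingredients are the greedy extension in Lemma~\ref{lem:ext} and the case distinction in Section~\ref{sec:prep}.

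\section{Outline of the proof}

Let $d$ be a small constant multiple of the average degree of $R$, and let $\Delta$ bound the degrees of $T$. The hypothesis on $p$ says, in effect, that $d^{k+1}\ge n$ and $\Delta^{k+1}\le\epsilon nd$. The first inequality allows us to colour the edges of $T$ red and blue so that red degrees are $O(d)$ and blue components have height at most $k$. We embed from the root downwards, using $G$ for blue edges and $R$ for red ones. A red edge lets us send the child into any set of linear size that we choose.

Fix a small set $S$ in which every vertex has linearly many $G$-neighbours, and let $W$ be the set of unused vertices outside $S$. By averaging, we can embed the upper levels of a blue component in $S$ in such a way that its bottom level fits into $W$. This works until $|W|=O(\Delta^k)$. The upper levels of all blue components together also have only $O(\Delta^k)$ vertices. So we can fill $V(G)\sm S$ while using only $O(\Delta^k)$ vertices of $S$.

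In the main case, each vertex of $S$ has been reserved for a leaf of $T$, so $O(\Delta^k)$ leaves lose their places. As soon as a parent has lost $d$ leaves, we protect all places reserved for its leaves. Only $O(\Delta^{k+1}/d)$ vertices are ever protected, and by the second inequality this is a small part of $S$. The displaced leaves are attached through $R$ at the end.

To attach a vertex through $R$ when few vertices are unused, we switch. If an unused vertex $v$ is adjacent in $G$ to the parents of many leaves, then any of these leaves can move to $v$, so all their places are available. We therefore begin by embedding a small subtree $T_0$ so that the parents of its leaves dominate $G$ well. Section~\ref{sec:prep} shows that we can make linearly many places available, unless many leaves have few siblings, in which case fewer places are enough.

Section~\ref{sec:prelim} contains the tools concerning $R$ and $T$, and Section~\ref{sec:lemmas} the embedding lemmas. Sections~\ref{sec:prep} and~\ref{sec:constr} prove the theorem when $T_0$ has many leaves, and Section~\ref{sec:few} treats the remaining case.

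\section{Preliminaries}\label{sec:prelim}

\subsection{Basic definitions}
We assume that $\alpha\le1$ and that $n$ is large in terms of $k$ and $\alpha$. We write $V:=V(G)$, and $N(v)$ always denotes the neighbourhood of $v$ in $G$. A set $S\sub V$ is \emph{$\theta$-dense} if $|N(v)\cap S|\ge\theta n$ for all $v\in V$. Thus $V$ is $\alpha$-dense.

All trees are rooted, a \emph{leaf} is a vertex without children, and $|H|$ is the number of vertices of $H$. For a real function $f$ and a set or graph $X$, we write $f(X)$ for the sum of $f$ over the elements or vertices of $X$. If $\phi$ maps some vertices of $T$ injectively into $V$, then the vertices in its image are \emph{used}, and for a function $f$ on vertices of $T$ we put
\[
f_\phi(v):=\sum_{x\colon\phi(x)\in N(v)}f(x)\qquad(v\in V).
\]

\subsection{Parameters}
We fix the constants
\begin{equation}\label{eq:const}
\beta:=\frac{\alpha^2}{100},\qquad \eta:=\frac{\alpha^3\beta}{48k},\qquad \gamma:=\frac{\alpha\eta}{4},\qquad \epsilon:=\frac{\gamma^3}{25k},\qquad C:=\frac{320k}{\gamma},
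\end{equation}
and prove Theorem~\ref{thm:main} in the following form.

\begin{theorem}\label{thm:d}
Suppose that the integers $d$ and $\Delta$ satisfy
\begin{equation}\label{eq:par}
n^{1/(k+1)}\le d\le\Delta\le\frac{\epsilon n}{\log n}\qquad\text{and}\qquad\Delta^{k+1}\le\epsilon nd.
\end{equation}
Let $G$ be a graph and $T$ a tree, both on $n$ vertices, with $\delta(G)\ge\alpha n$ and $\Delta(T)\le\Delta$. Then $G\cup\bG(n,Cd/n)$ contains a copy of $T$ with probability $1-o(1)$.
\end{theorem}

\begin{proof}[Deduction of Theorem~\ref{thm:main}]
Let $M:=2C/\epsilon^2$ and $\Delta:=\Delta(T)$. If $\Delta^k\le\epsilon n$, take
\[
d:=\big\lceil\max\{n^{1/(k+1)},\Delta^{k+1}/(\epsilon n)\}\big\rceil.
\]
Then \eqref{eq:par} holds and $Cd/n\le2Cp/\epsilon\le Mp$, so Theorem~\ref{thm:d} applies.

If $\Delta^k>\epsilon n$, then $k\ge2$. Apply Theorem~\ref{thm:d} with $k-1$ in place of $k$ and with both integer parameters equal to $d:=\lceil n^{1/k}\rceil$. Its hypotheses hold for large $n$, and passing to $k-1$ only decreases $C$. Since $np\ge\Delta^{k+1}/n\ge\epsilon^2n^{1/k}$, we again have $Cd/n\le Mp$.
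\end{proof}

From now on $G$, $T$, $d$ and $\Delta$ are as in Theorem~\ref{thm:d}. By \eqref{eq:par} we have $\Delta^k\le\epsilon nd/\Delta$ and $\Delta^{k+1}\le d^{k+2}$, and hence
\begin{equation}\label{eq:par2}
\Delta^k\le\epsilon n\qquad\text{and}\qquad\Delta\le d^{3/2}.
\end{equation}

\subsection{Probabilistic tools}
Chernoff's inequality (see \cite[Section~2.1]{JLR00}) states that a binomial or Poisson variable $X$ with mean $\mu$ satisfies $\mathbb P[|X-\mu|\ge\theta\mu]\le2e^{-\theta^2\mu/3}$ for $0<\theta\le1$. We also use the following standard observation. If each of $m$ successive trials succeeds with probability at least $\pi$ conditional on the past, then the number of successes stochastically dominates $\mathrm{Bin}(m,\pi)$.

\begin{lemma}\label{lem:S}
If at most $\alpha n/5$ vertices are used, then there is a $\gamma$-dense set $S$ of unused vertices with $|S|\le\eta n/2$.
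\end{lemma}
\begin{proof}
Put each unused vertex into $S$ independently with probability $\eta/3$. Then $\mathbb E|S|\le\eta n/3$, and $\mathbb E|N(v)\cap S|\ge4\alpha\eta n/15=16\gamma n/15$ for each $v$. Apply Chernoff's inequality and a union bound.
\end{proof}

We access the random graph only through requests. A \emph{request at $u\in V$} names a non-empty set $A\sub V\sm\{u\}$, and $|A|$ is its \emph{size}. It is answered by a vertex $a$ which, conditional on the past, is uniformly distributed in $A$. The pair $ua$ is then \emph{granted}. Let $p_0:=Cd/(2n)$. A procedure that makes requests adaptively is \emph{affordable} if there are an integer $q$ and a number $s\le n$ with
\[
sp_0\ge\max\{8q,\log^2n\}
\]
such that it always makes at most $q$ requests at each vertex, all of size at least $s$.

\begin{lemma}\label{lem:req}
An affordable procedure can be coupled with $R\in\bG(n,p_0)$ so that, with probability $1-o(1)$, all granted pairs are edges of $R$.
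\end{lemma}
\begin{proof}
Give each $u\in V$ an infinite list of independent uniform elements of $V\sm\{u\}$. To answer a request for $A$ at $u$, read new entries of the list of $u$ until one lies in $A$, and accept that entry. The answers then have the required distribution.

Independently, let $Z_u$ for $u\in V$ be independent Poisson variables of mean $(n-1)p_0/2$, and join each $u$ to the first $Z_u$ entries of its list. The numbers of times that the different pairs are joined are independent Poisson variables of mean $p_0$. The resulting simple graph is therefore distributed as $\bG(n,1-e^{-p_0})$, and we may take it to be a subgraph of $R$.

Let $m:=\lceil np_0/4\rceil$. If more than $m$ entries of the list of $u$ are read, then fewer than $q$ of the first $m$ were accepted. This has probability at most $\mathbb P[\mathrm{Bin}(m,s/n)<q]$, which is $o(1/n)$ because $ms/n\ge\max\{2q,(\log^2n)/4\}$. Also $\mathbb P[Z_u<m]=o(1/n)$. So with probability $1-o(1)$, for every $u$ at most $Z_u$ entries are read.
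\end{proof}

In view of this lemma, an \emph{embedding} of a subtree of $T$ will be an injection into $V$ that maps every edge to an edge of $G$ or to a granted pair. By the choice of $C$,
\begin{equation}\label{eq:afford}
\text{making at most $5kd$ requests at each vertex, all of size at least $\gamma n/4$, is affordable.}
\end{equation}

\subsection{Colouring a tree}
Let $H$ be a tree whose edges are coloured red and blue. Its \emph{blocks} are the components obtained by deleting the red edges; they may be single vertices. The \emph{top} of a block is its vertex closest to the root. The \emph{level} of a vertex is its distance from the top of its block, and the \emph{height} of a block is the largest level in it. We always process blocks in order of the distance of their tops from the root.

For $P\sub V(H)$, let $P_0:=P$ and let $P_{j+1}$ be the set of vertices with at least $d$ children in $P_j$. In the \emph{$P$-colouring} of $H$, the edge from $x$ to a child $y$ is red if there is a $j$ with $y\in P_j$ and $x\notin P_{j+1}$, and blue otherwise.

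\begin{lemma}\label{lem:col}
Suppose $|H|\le n$. Then the following hold.
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{c1} $|P_j|\ge d|P_{j+1}|$ for all $j$, and $P_j=\emptyset$ for $j>k$.
\item\label{c2} In the $P$-colouring, each vertex sends at most $(k+1)d$ red edges to its children.
\item\label{c3} If $y\in P$ has level at least $j$, then the ancestor of $y$ at distance $j$ lies in $P_j$. This remains true if further edges are made red.
\end{enumerate}
\end{lemma}
\begin{proof}
Distinct vertices have disjoint sets of children, so $|P_j|\ge d|P_{j+1}|$ and $d|P_1|<n$. Hence $|P_{k+1}|<n/d^{k+1}\le1$, which gives~\ref{c1}. Each $j\in\{0,\dots,k\}$ is responsible for fewer than $d$ red edges from a given vertex to its children, which gives~\ref{c2}. Finally, if a vertex of $P_i$ is joined to its parent by a blue edge, then the parent lies in $P_{i+1}$. This gives~\ref{c3}.
\end{proof}

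\section{Embedding lemmas}\label{sec:lemmas}

In this section $T$ has a root $r$. All conclusions hold whatever answers the requests receive. The first lemma steers one level of a tree towards a given weight function on $V$.

\begin{lemma}\label{lem:steer}
Let $S$ be $\theta$-dense, let $\omega\colon V\to\mathbb R_{\ge0}$ satisfy $\omega(V)>0$, let $K$ be a tree, and let $j\ge0$. Suppose that $K$ is to be embedded vertex by vertex, and that at each moment fewer than $\theta^2n/4$ vertices of $S$, including all the used ones, are forbidden.

Then there is a set $A\sub S$ of at least $\theta n/4$ vertices, none of them forbidden at the start, with the following property. Wherever in $A$ the root of $K$ is placed, we can embed the rest of $K$ into $G[S]$, never choosing a forbidden vertex, so that the image $u$ of each vertex at distance $j$ from the root satisfies $\omega(N(u))\ge\theta\omega(V)/2$.
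\end{lemma}
\begin{proof}
Let $A_0:=\{u\in S\colon\omega(N(u))\ge\theta\omega(V)/2\}$. Since
\[
\theta n\,\omega(V)\le\sum_{v\in V}\omega(v)|N(v)\cap S|=\sum_{u\in S}\omega(N(u))\le\Big(|A_0|+\frac{\theta n}2\Big)\omega(V),
\]
we have $|A_0|\ge\theta n/2$. Applying the same argument to the indicator function of $A_i$, for $i=0,1,\dots$ in turn, gives a set $A_{i+1}\sub S$ of at least $\theta n/2$ vertices, each with at least $\theta|A_i|/2\ge\theta^2n/4$ neighbours in $A_i$. Let $A$ consist of the vertices of $A_j$ that are not forbidden. Greedily embed the vertices at distance $i\le j$ from the root into $A_{j-i}$, and all others anywhere in $S$.
\end{proof}

Next we embed a small tree so that every neighbourhood in $G$, with few exceptions, receives a fixed share of two given weights.

\begin{lemma}\label{lem:dom}
Let $H$ be a red/blue coloured tree with $|H|\le\alpha^2n/5$. For $i\in\{1,2\}$, let $f_i\colon V(H)\to\mathbb R_{\ge0}$ be supported on vertices of a single level $j_i$, and let $w_i>0$ satisfy $f_i(K)\le w_i\le f_i(H)/3$ for every block $K$. Put $\mu_i:=\alpha f_i(H)/24$.

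Then we can find an embedding $\phi$ of $H$ such that, for both $i$, at most $ne^{-\mu_i/w_i}$ vertices $v\in V$ have $(f_i)_\phi(v)<\mu_i$. For each red edge this takes one request, of size at least $\alpha n/4$, at the image of its upper end.
\end{lemma}
\begin{proof}
Collect blocks until their $f_1$-weight first reaches $f_1(H)/3$. This divides the blocks into two families, each of $f_1$-weight at least $f_1(H)/3$. Let $\cK_2$ be one with the larger $f_2$-weight and let $\cK_1$ be the other. Then $\cK_i$ has $f_i$-weight at least $f_i(H)/3$.

We embed the blocks in turn. For the current map $\phi$, let $\omega_i(v):=\exp(-(f_i)_\phi(v)/w_i)$. Initially $\omega_i(V)=n$, and $\omega_i$ never increases. To embed $K\in\cK_i$, apply Lemma~\ref{lem:steer} with $V,\alpha,\omega_i,j_i$ playing the roles of $S,\theta,\omega,j$, forbidding the used vertices. The top of $K$ is placed by requesting $A$ at the image of its parent, or arbitrarily in $A$ if it is the root.

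Let $a(v)\in[0,w_i]$ be the amount by which $K$ increases $(f_i)_\phi(v)$. With $\omega_i$ denoting the weights before this step,
\[
\sum_{v\in V}\omega_i(v)a(v)=\sum_{x\in V(K)}f_i(x)\,\omega_i(N(\phi(x)))\ge\frac\alpha2f_i(K)\,\omega_i(V).
\]
As $e^{-z}\le1-z/2$ on $[0,1]$, the step multiplies $\omega_i(V)$ by at most $1-\alpha f_i(K)/(4w_i)$. At the end we therefore have $\omega_i(V)\le n\exp(-\alpha f_i(H)/(12w_i))=ne^{-2\mu_i/w_i}$. Each $v$ with $(f_i)_\phi(v)<\mu_i$ contributes more than $e^{-\mu_i/w_i}$ to this sum.
\end{proof}

For the next two lemmas, fix a set $L$ of leaves of $T$. Given an embedding $\phi$ of a subtree containing $r$ and a vertex $v\in V$, let $F(v)$ be the set of embedded leaves in $L$ whose parent is mapped into $N(v)$.

\begin{lemma}\label{lem:switch}
Let $z$ be a vertex that is not yet embedded and whose parent $x$ is embedded. Let $W$ be a set of unused vertices and let $v\in W$. With one request at $\phi(x)$, of size $|W|+|F(v)|$, we can add $z$ to the embedding. No vertex outside $L$ is moved, and the new set of used vertices consists of the old one and one vertex of $W$.
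\end{lemma}
\begin{proof}
Request $W\cup\phi(F(v))$ and place $z$ at the answer. If a leaf of $F(v)$ was there, move it to $v$.
\end{proof}

The last lemma embeds the bulk of the tree. Note that it allows $h=0$.

\begin{lemma}\label{lem:ext}
Let $T'$ and $T''$ be subtrees of $T$ whose only common vertex is $r$, with $L\cap V(T'')=\emptyset$, and let $\phi$ be an embedding of $T'$. Let $S$ be a $\gamma$-dense set of unused vertices, partitioned into classes of size at most $\Delta$. Suppose that $h:=n-|S|-|T'\cup T''|\ge0$ and that
\begin{equation}\label{eq:room}
h+|F(v)|\ge\gamma n\qquad\text{for every unused }v\notin S.
\end{equation}
Then we can add $T''$ to the embedding so that no vertex outside $L$ is moved, used vertices stay used, and at most $d$ vertices of each class become used. This takes at most $(k+1)d$ requests at each vertex, all of size at least $\gamma n/4$.
\end{lemma}
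\begin{proof}
Give $T''$ the $V(T'')$-colouring. By Lemma~\ref{lem:col}, all blocks have height at most $k$, and at most $n/d^j$ of them have height $j$. In our order of the blocks, call a block \emph{late} if it and all subsequent blocks have fewer than $2\Delta^k/\gamma$ vertices in total. Let $X$ consist of the vertices of the first block, the vertices of the late blocks, and all vertices whose level is less than the height of their block. Since $n\le d^{k+1}$ and $d\le\Delta$,
\[
|X|\le2\Delta^k+\frac{2\Delta^k}\gamma+\sum_{j=1}^k\frac n{d^j}\cdot2\Delta^{j-1}\le\Big(2+\frac2\gamma+2k\Big)\Delta^k\le\frac{6k\Delta^k}{\gamma}.
\]
Only vertices of $X$ will be placed in $S$. A vertex of $S$ is forbidden if it is used or if its class contains $d$ used vertices. By \eqref{eq:par} and \eqref{eq:const}, the number of forbidden vertices never exceeds
\[
\frac\Delta d|X|\le\frac{6k\epsilon n}\gamma<\frac{\gamma^2n}4.
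\]
So Lemma~\ref{lem:steer} is always available with $\theta=\gamma$, and avoiding forbidden vertices guarantees the assertion about the classes.

The top $r$ of the first block is already embedded. We embed the rest of that block greedily into $S$, using edges of $G$ and avoiding forbidden vertices. Now consider a subsequent block $K$. If $K$ is late, embed it into $S$ by Lemma~\ref{lem:steer}, with arbitrary $\omega$ and $j$, placing its top by a request.

Suppose that $K$ is not late, and let $W$ be the set of currently unused vertices outside $S$. By the definition of $h$, the size of $W$ is at least $h$ plus the number of vertices of $T''$ still to be embedded. Thus $|W|\ge h+2\Delta^k/\gamma$.

If $K$ is a single vertex, apply Lemma~\ref{lem:switch} with any $v\in W$. The vertex $v$ was unused at the start and the set $F(v)$ has not changed, so by~\eqref{eq:room} the request has size at least $\gamma n$.

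If $K$ has height $j\ge1$, embed its levels $0,\dots,j-1$ into $S$ by Lemma~\ref{lem:steer}, placing the top by a request and steering level $j-1$ towards the indicator function of $W$. The image of each vertex of level $j-1$ then has at least $\gamma|W|/2\ge\Delta^k$ neighbours in $W$. As $K$ has at most $\Delta^k$ vertices of level $j$, these can be embedded greedily into $W$.

We made one request per red edge, at the image of its upper end, so Lemma~\ref{lem:col}\ref{c2} bounds the number of requests.
\end{proof}

\section{Preparation}\label{sec:prep}

We now begin the proof of Theorem~\ref{thm:d}. Let $m:=\lceil9\beta n\rceil$. Root $T$ arbitrarily and take a lowest vertex $r$ with at least $m$ proper descendants. Each branch below $r$ has at most $m$ vertices, so some of these branches have between $m$ and $2m-1$ vertices in total. Let $T_0$ be the subtree formed by $r$ and these branches, and let $T_1$ be formed by $r$ and all other components of $T-r$. From now on $T$, $T_0$ and $T_1$ are rooted at $r$. We have
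\[
9\beta n\le|T_0|\le\alpha^2n/5.
\]
Let $L$ be the set of leaves of $T_0$; they are also leaves of $T$. Until Section~\ref{sec:few} we assume that $|L|\ge\beta n$.

In this section we embed $H:=T_0-L$. For $x\in V(H)$, let $\ell(x)$ be the number of children of $x$ in $L$. Thus $\ell_\phi(v)$ counts the leaves in $L$ that could be placed at $v$ using an edge of $G$. Label each leaf in $L$ by the $\ell$-value of its parent, and let $t\in\{1,\dots,\Delta\}$ be a median label. Let $L'$ be the set of leaves with label at most $t$, and let $P:=\{x\in V(H)\colon\ell(x)\ge t\}$. Then
\begin{equation}\label{eq:median}
|L'|\ge\beta n/2\qquad\text{and}\qquad\ell(P)\ge\beta n/2.
\end{equation}

Give $H$ the $P$-colouring. In addition, at each vertex make red the edges to $d$ children with the largest $\ell$-values, or to all children if there are fewer than $d$. Each vertex now sends at most $(k+2)d$ red edges to its children. Let $f(x):=\min\{\ell(x),t\}$ if $x$ is the top of a block, and $f(x):=0$ otherwise. The sum of $\min\{\ell(x),t\}$ over all of $H$ is at least $|L'|$. The root is a top, and among the children of any vertex the tops contribute at least a $d/\Delta$ fraction of the sum. Hence
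\begin{equation}\label{eq:f}
f(H)\ge\frac{\beta nd}{2\Delta}.
\end{equation}
We say that we are in \textbf{Case 1} if $P_k\ne\emptyset$ and in \textbf{Case 2} if $P_k=\emptyset$. In either case we embed $H$ by a single application of Lemma~\ref{lem:dom}.

\begin{claim}\label{cl:1}
In Case 1, we can find an embedding $\phi$ of $H$ such that $\ell_\phi(v)\ge\eta n\max\{t/d,\,d/\Delta\}$ for all $v\in V$.
\end{claim}
\begin{proof}
By Lemma~\ref{lem:col}\ref{c1} we have $|P_1|\ge d^{k-1}$. Each vertex of $P_1$ has $d$ children in $P$ that are tops, namely those chosen for their largest $\ell$-values. So $f(H)\ge td^k\ge tn/d$. Apply Lemma~\ref{lem:dom} with $f_1=f_2=f$ and $w_1=w_2=t$. Since $f(H)/t\ge d^k\ge\sqrt n$, the bound on the number of exceptional vertices is less than $1$. Thus $\ell_\phi(v)\ge f_\phi(v)\ge\alpha f(H)/24$ for all $v$. Together with \eqref{eq:f}, this proves the claim.
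\end{proof}

\begin{claim}\label{cl:2}
In Case 2, we can find an embedding $\phi$ of $H$ such that $Y:=\{v\in V\colon\ell_\phi(v)<\eta n\}$ has at most $\eta n/2$ elements and $\ell_\phi(v)\ge|Y|$ for all $v\in V$.
\end{claim}
\begin{proof}
By Lemma~\ref{lem:col}\ref{c3}, all vertices of $P$ have level less than $k$. By~\eqref{eq:median}, there is a level $j<k$ such that the function $g$ which equals $\ell$ on level $j$ and $0$ elsewhere has $g(H)\ge\beta n/(2k)$. By \eqref{eq:par2}, every block $K$ satisfies $g(K)\le\Delta^{j+1}\le\Delta^k\le g(H)/3$. We apply Lemma~\ref{lem:dom} with $(f_1,w_1)=(g,\Delta^k)$ and with $(f_2,w_2)$ as specified below. Since $\alpha g(H)/24\ge\eta n$ and $e^{-z}\le1/z$ for $z>0$, we obtain
\begin{equation}\label{eq:Y}
|Y|\le ne^{-\eta n/\Delta^k}\le\Delta^k/\eta\le\eta n/2.
\end{equation}

If $k=1$, take $(f_2,w_2)=(f_1,w_1)$. As $\Delta\le\epsilon n/\log n$, the first bound in \eqref{eq:Y} gives $|Y|\le n^{1-\eta/\epsilon}<1$, and we are done.

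If $k\ge2$, take $(f_2,w_2)=(f,\Delta)$. By \eqref{eq:f} and \eqref{eq:par}, we have $f(H)\ge\beta\Delta^k/(2\epsilon)\ge\Delta^2$. So $f(H)/w_2\ge n^{1/(k+1)}$, and there are no exceptional vertices for $f_2$. Every $v\in V$ therefore satisfies
\[
\ell_\phi(v)\ge\frac{\alpha f(H)}{24}\ge\frac{\eta\Delta^k}\epsilon\ge\frac{\Delta^k}\eta\ge|Y|.\qedhere
\]
\end{proof}

\section{Construction of the embedding}\label{sec:constr}

We work in two rounds, each of which will be affordable. The first round begins with the embedding $\phi$ of $H$ from Section~\ref{sec:prep}. The vertices of $H$ never move, so the function $\ell_\phi$ does not change afterwards.

\medskip
\noindent\textbf{First round.}
Choose $S$ by Lemma~\ref{lem:S}. We set aside a set $L^*\sub L$ and partition $S$ into classes as follows.

In Case 1, let $L^*:=L'$ and let the classes be single vertices.

In Case 2, let $Z$ consist of $S$ and the unused vertices of $Y$, so that $|Z|\le\eta n$. For each $v\in Z$, choose a leaf $y_v\in L$ whose parent is mapped into $N(v)$, in such a way that these leaves are distinct. By Claim~\ref{cl:2} this can be done greedily: the vertices in $Y$ go first and have at least $|Y|$ options each, and the others have at least $\eta n$ options each. Place $y_v$ at $v$ for each $v\in Z\sm S$, and let $L^*:=\{y_v\colon v\in S\}$. Two vertices $v,v'\in S$ are in the same class if $y_v$ and $y_{v'}$ have the same parent. Each class has size at most $\Delta$.

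In both cases, embed the remaining leaves of $L\sm L^*$ greedily outside $S$, using edges of $G$. This is possible because $|T_0|+|S|<\alpha n$. Now apply Lemma~\ref{lem:ext} with $T':=T_0-L^*$ and $T'':=T_1$, for which $h=|L^*|-|S|$. In Case~1 we have $h\ge\beta n/2-\eta n/2\ge\gamma n$. In Case~2 we have $h=0$, and every unused $v\notin S$ lies outside $Y$, so that
\[
|F(v)|\ge\ell_\phi(v)-|L^*|\ge\eta n/2\ge\gamma n.
\]
Thus \eqref{eq:room} holds in both cases, and we obtain an embedding of $T-L^*$.

In Case 2, we end the round by placing $y_v$ at $v$ for each $v\in S$ that is still unused. Then all vertices of $Y$ are used. Moreover, each parent misses at most $d$ leaves, because Lemma~\ref{lem:ext} used at most $d$ vertices of each class.

This round makes at most $(k+2)d+(k+1)d\le5kd$ requests at each vertex, all of size at least $\gamma n/4$. It is affordable by \eqref{eq:afford}.

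\medskip
\noindent\textbf{Final round.}
Add the missing leaves one at a time by Lemma~\ref{lem:switch}, taking $W$ to be the set of all unused vertices and $v$ to be any of them. Since $|T|=n$, the number of missing leaves is exactly $|W|$. Each leaf counted by $\ell_\phi(v)$ is either missing or in $F(v)$, so the request has size
\[
|W|+|F(v)|\ge\ell_\phi(v).
\]

In Case 1, there are at most $q:=t$ requests at each vertex, by the definition of $L'$. By Claim~\ref{cl:1} they have size at least $s:=\eta n\max\{t/d,d/\Delta\}$. Using $\eta C\ge16$ and \eqref{eq:par2}, we get
\[
sp_0\ge8\max\{t,\,d^2/\Delta\}\ge\max\{8t,\sqrt d\}\ge\max\{8q,\log^2n\}.
\]
In Case 2, there are at most $q:=d$ requests at each vertex. They have size at least $s:=\eta n$ because $v\notin Y$, and $sp_0\ge8d\ge\log^2n$. So this round is affordable too.

\medskip
We have now embedded all of $T$. Apply Lemma~\ref{lem:req} to the first round and then, conditional on its outcome and its random graph, to the final round. This gives independent $R_1,R_2\in\bG(n,p_0)$ such that $G\cup R_1\cup R_2$ contains a copy of $T$ with probability $1-o(1)$. As $R_1\cup R_2$ can be coupled to lie in $\bG(n,Cd/n)$, Theorem~\ref{thm:d} follows when $|L|\ge\beta n$.

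\section{Trees with few leaves}\label{sec:few}

Suppose finally that $|L|<\beta n$. Call a vertex of $T_0$ \emph{single} if it is the only child of its parent in $T_0$. If $c(x)$ denotes the number of children of $x$ in $T_0$, then
\[
\sum_{x\colon c(x)\ge2}c(x)\le2\sum_{x\colon c(x)\ge1}(c(x)-1)=2(|L|-1).
\]
So at most $2|L|$ vertices, including $r$, are not single. The single vertices induce disjoint downward paths. Each of these starts at the only child of a vertex that is not single, so there are at most $2|L|$ of them. Cutting them up, we find at least $(|T_0|-6|L|)/3\ge\beta n$ disjoint downward paths $ayb$ on three single vertices. We call these \emph{triples}. The middle vertex $y$ of a triple has no neighbours in $T$ other than $a$ and $b$.

Embed $T_0$ in depth-first order, starting with $r$ at an arbitrary vertex. Place each vertex of a triple by requesting the set of all unused vertices at the image of its parent. Place every other vertex greedily, using an edge of $G$. Call the resulting map $\phi$.

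For $u,v\in V$, say that a triple $ayb$ \emph{serves} $(u,v)$ if $\phi(y)\in N(u)$ and $\phi(a),\phi(b)\in N(v)$. The vertices of a triple are embedded consecutively, and each neighbourhood always contains at least $\alpha n/2$ unused vertices. So, conditional on the past, a triple serves $(u,v)$ with probability at least $\alpha^3/8$. As $\alpha^3\beta/8\ge2\eta$, Chernoff's inequality and a union bound show that with probability $1-o(1)$ every pair $(u,v)$ is served by at least $\eta n$ triples. If this fails, we stop.

Obtain $T''$ from $T_1$ by deleting a leaf $\lfloor\eta n\rfloor$ times in succession. Choose $S$ by Lemma~\ref{lem:S}, with single vertices as classes. Apply Lemma~\ref{lem:ext} to $T':=T_0$ and $T''$, with the empty set playing the role of $L$. This is possible because $h=\lfloor\eta n\rfloor-|S|\ge\gamma n$. It extends $\phi$ to $T_0\cup T''$ without moving any vertex.

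Now add the deleted vertices in the reverse order of their deletion. Let $z$ be the next one, let $u$ be the image of its parent, and let $v$ be any unused vertex. Choose a triple $ayb$ that serves $(u,v)$ and has not been chosen before; one exists because fewer than $\eta n$ triples have been chosen. Move $y$ to $v$ and put $z$ at the former image of $y$. The edges $ay$ and $yb$, and the edge from $z$ to its parent, are now mapped to edges of $G$, and no other triple is affected. In this way we embed all of $T$.

The whole procedure makes at most $1+(k+1)d$ requests at each vertex, all of size at least $\gamma n/4$. It is affordable by \eqref{eq:afford}, so Lemma~\ref{lem:req} completes the proof of Theorem~\ref{thm:d}, and hence of Theorem~\ref{thm:main}.\qed

\end{document}
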